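\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb R}
\renewcommand{\O}{\Omega}
\newcommand{\p}{\partial}

\title[Steklov eigenvalues and diameter]{Smooth domains never maximize a Steklov eigenvalue under a diameter constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Al Sayed, Bogosel, Henrot and Nacry on the maximization of Steklov eigenvalues among domains of given diameter. If the boundary is $C^2$ near one end of a diameter, we show that a narrow bump at that point increases the product of the diameter and the $k$-th eigenvalue, and preserves convexity. The argument uses only the min-max formula and the compactness of the trace. It shows that balls are never local maximizers. It also gives the multiplicity theorem for smooth planar maximizers in a stronger form: no smooth maximizer exists, in any dimension. A direct proof of the existence of an optimal convex domain is included.
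\end{abstract}

\maketitle

\section{Introduction}

A basic problem of spectral geometry is to find the shapes that make an eigenvalue extremal when some measure of their size is prescribed. Here the eigenvalues are those of the Steklov problem, for which we refer to the surveys \cite{GP,CGGS}, and the size is the diameter.

By a \emph{domain} we mean a bounded connected Lipschitz open set $\O\subset\re^d$, $d\ge2$. We use three standard facts about such sets (see \cite{Ne}): smooth functions on $\re^d$ are dense in $H^1(\O)$, the trace operator $H^1(\O)\to L^2(\p\O)$ is compact, and $(\int_\O|\nabla v|^2+\int_{\p\O}v^2)^{1/2}$ is an equivalent norm on $H^1(\O)$. The Steklov problem
$$
\Delta u=0\ \text{ in }\O,\qquad \frac{\p u}{\p n}=\sigma u\ \text{ on }\p\O
$$
has eigenvalues $0=\sigma_0(\O)<\sigma_1(\O)\le\sigma_2(\O)\le\dots$ and eigenfunctions $u_0,u_1,\ldots$, orthonormal in $L^2(\p\O)$. One has
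\begin{equation}\label{minmax}
\sigma_k(\O)=\min_{\dim S=k+1}\ \max_{v\in S\setminus\{0\}}\frac{\int_\O|\nabla v|^2}{\int_{\p\O}v^2}
=\min_{v\in W\setminus\{0\}}\frac{\int_\O|\nabla v|^2}{\int_{\p\O}v^2},
\end{equation}
where $S$ runs over subspaces of $H^1(\O)$ and
$$
W:=\Big\{v\in H^1(\O):\ \int_{\p\O}vu_j=0\ \text{ for }0\le j\le k-1\Big\}.
$$
Let $D(\O)$ be the diameter of $\O$ and let $k\ge1$. By scaling, maximizing $\sigma_k$ at fixed diameter is the same as solving
\begin{equation}\label{pb}
\max_{\O\in\mathcal C}\ D(\O)\,\sigma_k(\O).
\end{equation}
The class $\mathcal C$ will consist either of all domains or of the convex ones.

For other constraints the ball maximizes $\sigma_1$. This is due to F.~Brock \cite{Bro} at fixed volume. At fixed perimeter it is due to R.~Weinstock \cite{Wein} for simply connected plane domains, and to D.~Bucur, V.~Ferone, C.~Nitsch and C.~Trombetti \cite{BFNT} for convex domains. The supremum in \eqref{pb} is finite by a result of B.~Bogosel, D.~Bucur and A.~Giacomini \cite{BBG}, and P.~Gu and Y.~Wan \cite{GW} recently showed that it is at most $C(d)k$.

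Problem \eqref{pb} was studied by A.~Al Sayed, B.~Bogosel, A.~Henrot and F.~Nacry \cite{ABHN}. They proved that a convex maximizer exists, that the ball is never a maximizer, and that $\sigma_k$ is multiple on any $C^3$ maximizer in the plane, with or without the convexity constraint. The last two results rest on the shape derivative formula of \cite{DKL}. For the ball, this formula is combined with a computation in spherical coordinates. For the multiplicity, it is combined with the derivative of the diameter, a Rellich identity and an optimality condition on the segments of the boundary.

We replace all these tools by one elementary estimate (Theorem \ref{bump}). A bump of height $t$ and width $r$, placed at a smooth end of a diameter, increases the diameter by at least $t$. It lowers $\sigma_k$ by at most a multiple of $\ep(r)t$, where $\ep(r)\to0$ as $r\to0$. Hence \emph{no smooth domain is a maximizer}. The idea of looking for a deformation that affects the diameter more than the eigenvalue comes from the treatment of the ball in \cite{ABHN}, where trigonometric deformations are used. The new point is to localize it, which makes the shape of the domain and the multiplicity of the eigenvalue irrelevant.

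In Section \ref{secexi} we prove existence and then, independently, Theorem \ref{bump}. In Section \ref{secqua} we deduce the results on the ball and on multiplicity. No result of \cite{ABHN} is used in the proofs.

\section{Existence, a necessary condition for optimality}\label{secexi}

\subsection{Existence}

We begin with \cite[Theorem 2.1]{ABHN}.

\begin{theorem}\label{exist}
For every $k\ge1$, Problem \eqref{pb} has a solution in the class of convex domains.
\end{theorem}

The collapse of a maximizing sequence is ruled out by the following form of \cite[Proposition 2.2]{ABHN}. The factor of order $k^2$ and the reduction to one variable by slicing are found in \cite[Theorem 1.4 and Section 5]{GW}, where convexity is not assumed. Convexity allows us simply to use sines as test functions. We write $\omega_m$ for the volume of the unit ball of $\re^m$.

\begin{proposition}\label{est}
If $\O\subset\re^d$ is a convex domain of diameter $D$, then
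$$
\sigma_k(\O)\le C(d)\,(k+1)^2\,\frac{|\O|^{\frac1{d-1}}}{D^{\frac{2d-1}{d-1}}},
\qquad C(d)=\frac{2^d\pi^2}{d-1}\Big(\frac{2^d}{\omega_{d-1}}\Big)^{\frac1{d-1}}.
$$
\end{proposition}

\begin{proof}
Let $0$ and $De_1$ be the ends of a diameter. Let $A(s)$ be the $(d-1)$-volume of $\overline\O\cap\{x_1=s\}$, and let $M=A(s_*)$ be its maximum. The homotheties of ratio in $[\frac12,1]$ centered at $0$ or at $De_1$ map $\overline\O$ into itself. Therefore $A\ge2^{1-d}M$ on the interval $I=(\frac{s_*}2,\frac{s_*+D}2)$, whose length is $D/2$. In particular $M\le2^d|\O|/D$.

Take $v=g(x_1)$, where $g$ is a combination of the first $k+1$ Dirichlet eigenfunctions of $I$, extended by zero. Then
$$
\int_\O|\nabla v|^2\le M\int_I(g')^2\le M\,\frac{4\pi^2(k+1)^2}{D^2}\int_Ig^2 .
$$
By the isoperimetric inequality, the section at $s\in I$ has perimeter at least $c_dA(s)^{\frac{d-2}{d-1}}$, with $c_d=(d-1)\omega_{d-1}^{1/(d-1)}$. (For $d=2$ this counts its two endpoints.) The coarea formula on $\p\O$ gives
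$$
\int_{\p\O}v^2\ge c_d\,2^{2-d}M^{\frac{d-2}{d-1}}\int_Ig^2 .
$$
The result follows from \eqref{minmax} and the bound on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Take a maximizing sequence $(\O_n)$ of diameter $1$, contained in a fixed ball. By Blaschke's selection theorem \cite[Section 1.8]{Sch}, we may assume that $\overline{\O_n}$ converges in the Hausdorff distance to a compact convex set $K$. Then $D(K)=1$ and $|\O_n|\to|K|$. Proposition \ref{est} forces $|K|>0$, so $\O=\operatorname{int}K$ is a convex domain. It remains to prove that $\limsup\sigma_k(\O_n)\le\sigma_k(\O)$. This semicontinuity is known (see \cite{Bog}), and here is a direct argument.

After dilating $\O_n$ about a point of $\O$ by factors tending to $1$, we may assume that $\O\subset\O_n$. The nearest point projection $p$ onto $K$ is $1$-Lipschitz and maps $\p\O_n$ onto $\p\O$. Moreover $\sup_{z\in\p\O_n}|p(z)-z|\to0$, and the perimeters of the $\O_n$ are bounded. Hence, for $v\in C^\infty(\re^d)$,
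$$
\int_{\p\O}v^2\le\int_{\p\O_n}(v\circ p)^2=\int_{\p\O_n}v^2+o(1),
\qquad
\int_{\O_n}|\nabla v|^2=\int_\O|\nabla v|^2+o(1).
$$
The errors are uniform on bounded subsets of any finite-dimensional space of such functions. Given $\eta>0$, approximate $u_0,\dots,u_k$ in $H^1(\O)$ by smooth functions. This yields a space $S\subset C^\infty(\re^d)$ of dimension $k+1$ whose nonzero elements have nonzero trace on $\p\O$ and Rayleigh quotient at most $\sigma_k(\O)+\eta$. Using $S$ in \eqref{minmax} for $\O_n$, we get $\limsup\sigma_k(\O_n)\le\sigma_k(\O)+\eta$.
\end{proof}

\subsection{Perturbation at the end of a diameter}

We now come to the central statement.

\begin{theorem}\label{bump}
Let $\O\subset\re^d$ be a domain, let $k\ge1$, and let $a,b\in\p\O$ satisfy $|a-b|=D(\O)$. Assume that $\p\O$ is of class $C^2$ near $a$. Then there is $V\in C_c^\infty(\re^d,\re^d)$ such that the domains $\O_t=(\mathrm{Id}+tV)(\O)$ satisfy
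$$
D(\O_t)\,\sigma_k(\O_t)>D(\O)\,\sigma_k(\O)\qquad\text{for all small }t>0 .
$$
If $\O$ is convex, then so is $\O_t$ for small $t>0$.
\end{theorem}

\begin{proof}
Put $D=D(\O)$ and $\sigma=\sigma_k(\O)>0$. Fix $\psi\in C_c^\infty(\re^{d-1})$, supported in the open unit ball, with $0\le\psi\le1=\psi(0)$. The letter $C$ denotes constants depending only on $\O$, $a$, $k$ and $\psi$. They never depend on the width $r$ of the bump, whereas the meaning of ``$t$ small'' may depend on $r$.

\medskip
{\bf Step 1. The bump.} Choose coordinates $(x,y)\in\re^{d-1}\times\re$ with $a=0$ and $b=(0,-D)$. The set $\O$ lies in the ball of center $b$ and radius $D$, whose boundary passes through $a$. So, in a small cylinder $\{|x|<\rho,\ |y|<h\}$, it is given by $y<f(x)$, where $f$ is $C^2$, $|f|<h/2$ and
$$
f(0)=0,\qquad f(x)\le\sqrt{D^2-|x|^2}-D\le-\frac{|x|^2}{2D}.
$$
Thus $\nabla f(0)=0$ and $\nabla^2f(0)\le-\frac1D\mathrm{Id}$. Reducing $\rho$, we have
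\begin{equation}\label{geom}
|\nabla f(x)|\le C|x|\le1,\qquad \nabla^2f(x)\le-\frac1{2D}\mathrm{Id}\qquad\text{for }|x|<\rho .
\end{equation}
For $0<r<\rho$ and $t>0$ small, define $\O_t\supset\O$ by replacing $f$ with
$$
f_t(x)=f(x)+t\,\psi(x/r).
$$
Then $\O_t=(\mathrm{Id}+tV)(\O)$ for $V=\psi(x/r)\chi(y)e_d$, where $\chi\in C_c^\infty(-h,h)$ equals $1$ on $[-h/2,h/2]$. Since $(0,t)$ and $b$ belong to $\overline{\O_t}$,
\begin{equation}\label{diam}
D(\O_t)\ge D+t .
\end{equation}
By \eqref{geom}, $f_t$ is concave for $t$ small. If $\O$ is convex, then $\overline{\O_t}$ is closed, connected and locally convex. It is therefore convex, by the Tietze--Nakajima theorem (see \cite{Val}), and so is its interior $\O_t$.

\medskip
{\bf Step 2. Comparison of the boundary integrals.} Let $J=\sqrt{1+|\nabla f|^2}$ and $J_t=\sqrt{1+|\nabla f_t|^2}$. For $|x|<r$ we have $|\nabla f|\le Cr$ and $|\nabla f_t-\nabla f|\le Ct/r$. Hence $J_t^2-J^2\le Ct$ as soon as $t\le r^2$. As $1\le J\le\sqrt2$, it follows that, for $t$ small,
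\begin{equation}\label{jac}
J_t\le(1+Ct)J\le2 .
\end{equation}

Let $v$ be smooth and set $E(x)=\int_{f(x)}^{f_t(x)}|\p_yv(x,y)|^2\,dy$. The Cauchy--Schwarz inequality gives $|v(x,f_t)-v(x,f)|^2\le tE(x)$. We apply $(\alpha+\beta)^2\le(1+\delta)\alpha^2+(1+\delta^{-1})\beta^2$ with $\delta=4\sigma t\le1$, and obtain
$$
v(x,f_t)^2\le(1+4\sigma t)\,v(x,f)^2+\frac{E(x)}{2\sigma}.
$$
Multiply by $J_t$, use \eqref{jac} and integrate over $|x|<r$. The two boundaries agree outside this patch, so with $\Gamma_r=\{(x,f(x)):|x|<r\}$ we get
\begin{equation}\label{key}
\int_{\p\O_t}v^2\le\int_{\p\O}v^2+C_0\,t\int_{\Gamma_r}v^2+\frac1\sigma\int_{\O_t\setminus\O}|\nabla v|^2 ,
\end{equation}
where $C_0$ does not depend on $r$, $t$ or $v$. By density, \eqref{key} holds for all $v\in H^1(\O_t)$.

\medskip
{\bf Step 3. Conclusion.} By \eqref{minmax}, $\sigma\int_{\p\O}v^2\le\int_\O|\nabla v|^2$ for $v\in W$. The set $\{v\in W:\int_\O|\nabla v|^2\le1\}$ is therefore bounded in $H^1(\O)$, and its traces form a relatively compact subset of $L^2(\p\O)$. Since the measure of $\Gamma_r$ tends to $0$ with $r$, there is $\ep(r)\to0$ such that
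$$
\sigma\int_{\Gamma_r}v^2\le\ep(r)\int_\O|\nabla v|^2\qquad\text{for all }v\in W .
$$
Fix $r$ with $C_0\ep(r)<1/D$.

The span of the first $k+1$ eigenfunctions of $\O_t$ contains a function $v\ne0$ with $v|_\O\in W$, because this imposes only $k$ linear conditions. For this $v$, inequality \eqref{key} gives
$$
\sigma\int_{\p\O_t}v^2\le\big(1+C_0\ep(r)t\big)\int_{\O_t}|\nabla v|^2
\le\big(1+C_0\ep(r)t\big)\,\sigma_k(\O_t)\int_{\p\O_t}v^2 .
$$
The trace of $v$ on $\p\O_t$ is not zero, so $\sigma_k(\O_t)>\sigma/(1+t/D)$. Together with \eqref{diam}, this yields $D(\O_t)\sigma_k(\O_t)>D\sigma$.
\end{proof}

\begin{remark}
Step 3 follows the usual proof of domain monotonicity for Steklov--Neumann eigenvalues (see \cite[Section 3]{BKPS}): one restricts test functions to the smaller domain. Here the energy in $\O_t\setminus\O$ is kept, and it absorbs the last term of \eqref{key}. The connectedness of $\O$ is needed only to ensure $\sigma_k(\O)>0$.
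\end{remark}

\section{Qualitative properties}\label{secqua}

\subsection{Case of the ball}

The next statement contains \cite[Theorems 3.1 and 3.2]{ABHN}.

\begin{theorem}\label{ball}
For all $d\ge2$ and $k\ge1$, the ball is not a local maximizer for Problem \eqref{pb}, even among smooth convex domains close to it in the $C^\infty$ topology.
\end{theorem}

\begin{proof}
Apply Theorem \ref{bump} to two antipodal points of the ball.
\end{proof}

\subsection{Regularity and multiplicity}

According to \cite[Theorem 3.3]{ABHN}, if $\O^*$ is a $C^3$ solution of \eqref{pb} in the plane, with or without the convexity constraint, then $\sigma_k(\O^*)$ is multiple. Equivalently, there is no $C^3$ planar solution whose $k$-th eigenvalue is simple. We prove this with no assumption on the eigenvalue or on the dimension, and with less regularity.

\begin{theorem}\label{sing}
Let $d\ge2$ and $k\ge1$, and let $\O^*$ solve \eqref{pb}, with or without the convexity constraint. If $a$ is an end of a diameter of $\O^*$, then $\p\O^*$ is not of class $C^2$ in any neighborhood of $a$. In particular no solution is of class $C^2$, and \cite[Theorem 3.3]{ABHN} holds.
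\end{theorem}

\begin{proof}
Otherwise Theorem \ref{bump} would provide a domain in the same class with a strictly larger value of $D\sigma_k$. Every domain has a diameter, so the second assertion follows from the first.
\end{proof}

The competitor is the image of $\O^*$ under a smooth diffeomorphism. The same proof therefore applies if the class is restricted to $C^3$ domains or to simply connected ones.

\begin{remark}
Theorem \ref{sing} shows that the multiplicity theorem for smooth maximizers is true because its hypothesis is never satisfied. Convex maximizers do exist, by Theorem \ref{exist}, and they are singular at both ends of every diameter. This agrees with the computations in \cite[Section 4]{ABHN}, where the optimal shapes appear to have corners at these points. The same computations indicate that $\sigma_k$ is multiple on these singular shapes (see also \cite[Remark 3.5]{ABHN}). That is a separate question, which we do not settle here.
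\end{remark}

\begin{thebibliography}{99}

\bibitem{ABHN} A. Al Sayed, B. Bogosel, A. Henrot, F. Nacry, \emph{Maximization of the Steklov eigenvalues with a diameter constraint}, SIAM J. Math. Anal. 53 (2021), 710--729. Statement numbers refer to arXiv:2004.14142.

\bibitem{BKPS} R. Ba\~nuelos, T. Kulczycki, I. Polterovich, B. Siudeja, \emph{Eigenvalue inequalities for mixed Steklov problems}, arXiv:0909.5473.

\bibitem{Bog} B. Bogosel, \emph{The Steklov spectrum on moving domains}, Appl. Math. Optim. 75 (2017), 1--25.

\bibitem{BBG} B. Bogosel, D. Bucur, A. Giacomini, \emph{Optimal shapes maximizing the Steklov eigenvalues}, SIAM J. Math. Anal. 49 (2017), 1645--1680.

\bibitem{Bro} F. Brock, \emph{An isoperimetric inequality for eigenvalues of the Stekloff problem}, Z. Angew. Math. Mech. 81 (2001), 69--71.

\bibitem{BFNT} D. Bucur, V. Ferone, C. Nitsch, C. Trombetti, \emph{Weinstock inequality in higher dimensions}, J. Differential Geom. 118 (2021), 1--21.

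\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon, D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. 37 (2024), 1--161.

\bibitem{DKL} M. Dambrine, D. Kateb, J. Lamboley, \emph{An extremal eigenvalue problem for the Wentzell--Laplace operator}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 409--450.

\bibitem{GP} A. Girouard, I. Polterovich, \emph{Spectral geometry of the Steklov problem}, J. Spectr. Theory 7 (2017), 321--359.

\bibitem{GW} P. Gu, Y. Wan, \emph{Isodiametric-type upper bounds for Steklov eigenvalues}, arXiv:2608.30807 (2026).

\bibitem{Ne} J. Ne\v{c}as, \emph{Direct Methods in the Theory of Elliptic Equations}, Springer, 2012.

\bibitem{Sch} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Val} F. A. Valentine, \emph{Convex Sets}, McGraw-Hill, 1964.

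\bibitem{Wein} R. Weinstock, \emph{Inequalities for a classical eigenvalue problem}, J. Rational Mech. Anal. 3 (1954), 745--753.

\end{thebibliography}

\end{document}
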